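\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DF}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Floc}{\mathcal F_{\mathrm{loc}}}
\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof that $\B^{1,1/2}=BV$ on Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso-Ruiz, Baudoin, Chen, Rogers,
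Shanmugalingam and Teplyaev that identifies $BV$ with a heat semigroup Besov
space under a weak Bakry--\'Emery condition. The proof uses no heat kernel
estimate, partition of unity or co-area formula.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Foreword}

The monograph \cite{ABC18} builds a theory of functions of bounded variation
on a Dirichlet space from the heat semigroup. The central result, which shows
that this construction recovers the usual class $BV$, is Theorem~4.11 there,
published as \cite[Theorem~4.4]{ABC20}. This note reproves that theorem in
full. It does not treat the fractal and non-local settings of \cite{ABC18}.

\subsection*{Overview}

Let $(X,\mu,\DF,\F)$ be a Dirichlet space with conservative semigroup $P_t$.
For $u\in L^1(X,\mu)$ put
\[
H_t(u)=\int_X P_t\bigl(|u-u(x)|\bigr)(x)\,d\mu(x),
\qquad
\|u\|_{1,1/2}=\sup_{t>0}\frac{H_t(u)}{\sqrt t},
\]
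and let $\B^{1,1/2}(X)=\{u\in L^1(X,\mu):\|u\|_{1,1/2}<\infty\}$. The weak
Bakry--\'Emery condition, with constant $K>0$, is
\begin{equation}\label{wBE}\tag{wBE}
\bigl\||\nabla P_tf|\bigr\|_\infty\le\frac{K}{\sqrt t}\,\|f\|_\infty,
\qquad f\in\F\cap L^\infty(X,\mu),\quad t>0 .
\end{equation}
The class $BV(X)$ and the total variation $\|Du\|(X)$ are defined by
relaxation of $\int_X|\nabla u|\,d\mu$; see Section~\ref{S:standing}.

\begin{maintheorem}
Let $X$ be a complete, strictly local Dirichlet space with a doubling measure
and a $2$-Poincar\'e inequality, and assume \eqref{wBE}. Then
$\B^{1,1/2}(X)=BV(X)$, and every $u\in L^1(X,\mu)$ satisfies
\[
\frac1{4K}\,\sup_{t>0}\frac{H_t(u)}{\sqrt t}
\;\le\;\|Du\|(X)\;\le\;
\frac32\,\liminf_{t\to0}\frac{H_t(u)}{\sqrt t}.
\]
\end{maintheorem}

We reduce both inequalities to estimates in $L^2$. For a set $E$, the number
$H_t(\one_E)$ is a quadratic form in $\one_E$, so the spectral theorem applies
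to it. It shows that $h=P_{t/2}\one_E$ is close to $\one_E$ and has controlled
energy. The function $3h^2-2h^3$ is then close to $\one_E$ in $L^1$, and its
gradient has $L^1$ norm at most $\frac32t^{-1/2}H_t(\one_E)$. Linear
combinations of these functions give the right-hand inequality. For the
left-hand one we cut $u$ into thin slices, whose squared increments add up to
essentially the increment of $u$ times the thickness, and we apply
\eqref{wBE} to each slice.

\subsection*{Earlier work}

The proof in \cite{ABC18,ABC20} obtains the left-hand inequality from the
co-area formula for $BV$ functions, after showing that $\|Du\|$ is a Radon
measure. It obtains the right-hand inequality from the Gaussian lower bound
for the heat kernel \cite{SC92,Stu96}, followed by the discrete convolution
argument of Marola, Miranda and Shanmugalingam \cite[Theorem~3.1]{MMS16}. The
same tools enter the computation of the exact limit of $t^{-1/2}H_t(u)$ on
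$\mathrm{RCD}$ spaces of finite dimension \cite{BPP22}. Baudoin and Yang
\cite{BY26} have recently derived the $1$-Poincar\'e inequality from doubling
and \eqref{wBE}, by way of Li--Yau inequalities; this opens another, longer,
route through \cite{MMS16}. None of these results is used below.

The devices that we do use have known sources. Bounding the $L^1$ norm of
$\nabla\Phi(h)$ by a potential term plus the energy of $h$ is the trick of
Modica and Mortola \cite{MM77,Mod87}, and heat content is a familiar
substitute for such phase transition energies in threshold dynamics
\cite{EO15}. The closest antecedent of Lemma~\ref{L:sets} is in the work of
Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW14} and of Neeman \cite{Nee14}.
They smooth $\one_E$, threshold the result, and bound the perimeter of the new
set by a multiple of $t^{-1/2}H_t(\one_E)$, using pointwise gradient bounds and
the co-area formula. Using the spectral theorem instead removes the need for
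curvature. The integration of \eqref{wBE} in time in Lemma~\ref{L:upper} goes
back to Ledoux \cite{Led94} and also appears in \cite[Lemma~4.10]{ABC18} and
\cite{DS24}. Slicing is Maz'ya's truncation method, as used in \cite{BCLS95}.

\subsection*{Summary of results and structure of the note}

Part~1 takes place in an arbitrary strongly local Dirichlet space with a
carr\'e du champ, and no metric is involved. With the variation defined by
approximation from $\F$, Section~\ref{S:lower} proves the right-hand inequality
with no further hypothesis, and Section~\ref{S:upper} proves the left-hand one
from \eqref{wBE} alone. Part~2 turns to particular spaces.
Section~\ref{S:strict} deduces the Main Theorem; doubling and the Poincar\'e
inequality serve only to show that our approximating functions are Lipschitz.
Section~\ref{S:infinite} gives an application in infinite dimensions.

\part{General Dirichlet spaces}

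\section{Definitions}\label{S:def}

Let $(\DF,\F)$ be a symmetric Dirichlet form on $L^2(X,\mu)$, where $\mu$ is
$\sigma$-finite. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(X,\mu)$ and
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. The semigroup
$P_t=e^{tL}$ is assumed to be conservative and to act through probability
kernels $p_t(x,dy)$. The measure $m_t(dx,dy)=\mu(dx)\,p_t(x,dy)$ on $X\times X$
then has both marginals equal to $\mu$, and
\[
H_t(u)=\iint|u(x)-u(y)|\,dm_t .
\]
The triangle inequality and the expansion of a square give
\begin{align}
|H_t(u)-H_t(v)|&\le 2\|u-v\|_1, && u,v\in L^1, \label{E:cont}\\
\iint\bigl(v(x)-v(y)\bigr)^2\,dm_t&=2\langle v-P_tv,v\rangle, && v\in L^2.
\label{E:square}
\end{align}

We assume that $\DF$ is strongly local and has a carr\'e du champ $\Gamma$,
normalized by $\DF(f,g)=\int_X\Gamma(f,g)\,d\mu$, and we set
$|\nabla f|=\Gamma(f,f)^{1/2}$. We use the following standard rules for
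$f,g\in\F$; see \cite[Chapter~I, Sections~6--7]{BH91} and
\cite[Section~3.2]{FOT11}.
\begin{itemize}
\item \emph{Cauchy--Schwarz inequality.}
$|\Gamma(f,g)|\le|\nabla f|\,|\nabla g|$, and therefore
$|\nabla(f+g)|\le|\nabla f|+|\nabla g|$.
\item \emph{Chain rule.} If $\varphi$ is Lipschitz and piecewise $C^1$ with
$\varphi(0)=0$, then $\varphi(f)\in\F$ and
$|\nabla\varphi(f)|=|\varphi'(f)|\,|\nabla f|$, where $\varphi'$ is taken to be
$0$ at the corners.
\end{itemize}

\begin{definition}
For $u\in L^1$, let
\[
\Var(u)=\inf\Bigl\{\liminf_{n\to\infty}\int_X|\nabla u_n|\,d\mu\;:\;
u_n\in\F\cap L^1,\ u_n\to u\text{ in }L^1\Bigr\}.
\]
\end{definition}

\section{Lower bound for the Besov seminorm}\label{S:lower}

Condition \eqref{wBE} is not assumed in this section. Let $\Phi$ be the $C^1$
function equal to $3r^2-2r^3$ on $[0,1]$, to $0$ on $(-\infty,0]$, and to $1$
on $[1,\infty)$. We begin with sets.

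\begin{lemma}\label{L:sets}
Let $\mu(E)<\infty$ and $t>0$. For $g\in\F$ put
$J(g)=\|g-\one_E\|_2^2+t\,\DF(g,g)$. Then
\begin{enumerate}
\item $\|\Phi(g)-\one_E\|_1\le3J(g)$ and
$\sqrt t\int_X|\nabla\Phi(g)|\,d\mu\le3J(g)$ for every $g\in\F$;
\item $J(P_{t/2}\one_E)\le\frac12H_t(\one_E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\in\{0,1\}$ we have $\Phi(j)=j$ and $0\le\Phi'(r)\le6|r-j|$, so
$|\Phi(r)-j|\le3|r-j|^2$. Taking $r=g(x)$ and $j=\one_E(x)$, we get
\[
|\Phi(g)-\one_E|\le3|g-\one_E|^2,\qquad
\sqrt t\,|\nabla\Phi(g)|\le6|g-\one_E|\,\sqrt t\,|\nabla g|
\le3\bigl(|g-\one_E|^2+t|\nabla g|^2\bigr).
\]
Integrate over $X$.

(2) Let $\nu$ be the spectral measure of $-L$ associated with $\one_E$. For
$\lambda\ge0$ write $a=e^{-\lambda t/2}$. Since $se^{-s}\le1-e^{-s}$, we have
$\lambda ta^2\le2a(1-a)$. Therefore
\[
J(P_{t/2}\one_E)=\int\bigl[(1-a)^2+\lambda ta^2\bigr]\,d\nu(\lambda)
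\le\int(1-a^2)\,d\nu(\lambda)=\langle\one_E-P_t\one_E,\one_E\rangle .
\]
By \eqref{E:square} the last quantity is $\frac12H_t(\one_E)$, because
$|\one_E(x)-\one_E(y)|$ equals its own square.
\end{proof}

Let $\mathcal A\subset\F\cap L^1$ be the linear span of the functions
$\Phi(P_s\one_E)$ with $s>0$ and $\mu(E)<\infty$.

\begin{proposition}\label{P:lower}
Let $u\in L^1$ and suppose that
$\ell=\liminf_{t\to0}t^{-1/2}H_t(u)$ is finite. Then there are
$v_n\in\mathcal A$ with $v_n\to u$ in $L^1$ and
$\limsup_n\int_X|\nabla v_n|\,d\mu\le\frac32\ell$. In particular
$\Var(u)\le\frac32\ell$.
\end{proposition}

\begin{proof}
Fix $t>0$ and choose an integrable simple function $w$ with $\|u-w\|_1\le t$.
List the values of $w$, together with $0$, as $a_0<\dots<a_N$. For
$1\le k\le N$ define
\[
(c_k,E_k)=
\begin{cases}
\bigl(a_k-a_{k-1},\ \{w\ge a_k\}\bigr)&\text{if }a_k>0,\\
\bigl(a_{k-1}-a_k,\ \{w\le a_{k-1}\}\bigr)&\text{if }a_k\le0 .
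\end{cases}
\]
These sets have finite measure, and
\[
w=\sum_kc_k\one_{E_k},\qquad
|w(x)-w(y)|=\sum_k|c_k|\,|\one_{E_k}(x)-\one_{E_k}(y)| .
\]
Hence $\sum_k|c_k|H_t(\one_{E_k})=H_t(w)\le H_t(u)+2t$, by \eqref{E:cont}. Set
$v^{(t)}=\sum_kc_k\Phi(P_{t/2}\one_{E_k})$. Lemma~\ref{L:sets} and the triangle
inequality give
\[
\|v^{(t)}-u\|_1\le\frac32H_t(u)+4t,\qquad
\int_X|\nabla v^{(t)}|\,d\mu\le\frac32\,\frac{H_t(u)}{\sqrt t}+3\sqrt t .
\]
Take $v_n=v^{(t_n)}$, where $t_n\to0$ and $t_n^{-1/2}H_{t_n}(u)\to\ell$, and
note that $H_{t_n}(u)\to0$.
\end{proof}

\section{Upper bound for the Besov seminorm}\label{S:upper}

\begin{lemma}\label{L:upper}
Assume \eqref{wBE}. For $u\in\F\cap L^1$ and $t>0$,
\begin{equation}\label{E:upper}
H_t(u)\le4K\sqrt t\int_X|\nabla u|\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\F\cap L^\infty$, \eqref{E:square} and \eqref{wBE} give
\begin{equation}\label{E:bounded}
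\iint\bigl(v(x)-v(y)\bigr)^2\,dm_t=2\int_0^t\DF(P_sv,v)\,ds
\le4K\sqrt t\,\|v\|_\infty\int_X|\nabla v|\,d\mu .
\end{equation}
Fix $\eps>0$. For $k\in\mathbb Z$ let $I_k=(k\eps,(k+1)\eps)$ and
$\varphi_k(r)=\int_0^r\one_{I_k}(s)\,ds$. Then $|\varphi_k(u)|\le\eps$, and
$\sum_k|\nabla\varphi_k(u)|\le|\nabla u|$ by the chain rule. An interval
$[a,b]$ contains at least $(b-a)/\eps-2$ of the intervals $I_k$, and
$\varphi_k(b)-\varphi_k(a)=\eps$ for each of them. Thus
\[
\eps\bigl(|a-b|-2\eps\bigr)_+\le\sum_k\bigl(\varphi_k(a)-\varphi_k(b)\bigr)^2,
\qquad a,b\in\mathbb R .
\]
Apply \eqref{E:bounded} to $v=\varphi_k(u)$, sum over $k$ and divide by $\eps$:
\[
\iint\bigl(|u(x)-u(y)|-2\eps\bigr)_+\,dm_t\le4K\sqrt t\int_X|\nabla u|\,d\mu .
\]
Monotone convergence as $\eps\downarrow0$ gives \eqref{E:upper}.
\end{proof}

Together the two bounds give the result for general Dirichlet spaces.

\begin{theorem}\label{T:general}
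In the setting of Section~\ref{S:def}, assume \eqref{wBE}. For every
$u\in L^1$,
\[
\frac1{4K}\|u\|_{1,1/2}\le\Var(u)\le\frac32\liminf_{t\to0}\frac{H_t(u)}{\sqrt t}.
\]
\end{theorem}

\begin{proof}
The second inequality is Proposition~\ref{P:lower}. For the first, apply
\eqref{E:upper} along a sequence $u_n\to u$ in $L^1$ and use \eqref{E:cont}.
\end{proof}

Since $\|P_tu-u\|_1\le H_t(u)$, we also obtain the pseudo-Poincar\'e
inequality singled out in the introduction of \cite{ABC18}, for the exponent
$1/2$.

\begin{corollary}
Under the same assumptions, for $u\in L^1$ and $t>0$,
\[
\|P_tu-u\|_1\le6K\sqrt t\;\liminf_{s\to0}\frac{H_s(u)}{\sqrt s}.
\]
\end{corollary}

\part{Particular spaces}

\section{Strictly local spaces with doubling and the $2$-Poincar\'e inequality}
\label{S:strict}

\subsection{Standing assumptions and the class $BV(X)$}\label{S:standing}

We now adopt the setting of \cite[Sections~4.1--4.3]{ABC18}. The space $X$ is
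locally compact and separable, and $\mu$ is a Radon measure with full support.
The form $\DF$ is regular and is as in Section~\ref{S:def}. Its intrinsic
distance
\[
d(x,y)=\sup\{f(x)-f(y):f\in\F\cap C(X),\ |\nabla f|\le1\}
\]
is a complete metric that induces the topology of $X$. There are constants $C$
and $\sigma\ge1$ such that, for every ball $B$ of radius $r$ and every
$f\in\F$,
\[
\mu(2B)\le C\mu(B),\qquad
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le
Cr\Bigl(\frac1{\mu(\sigma B)}\int_{\sigma B}|\nabla f|^2\,d\mu\Bigr)^{1/2}.
\]
Here $f_B$ is the mean of $f$ on $B$. Closed balls are compact.

The space $\Floc$ consists of the functions that agree with an element of $\F$
on each relatively compact open set; $|\nabla f|$ is defined on it by locality.
The following definition rests on the standard fact that locally Lipschitz
functions belong to $\Floc$, with $|\nabla f|\le1$ when $f$ is $1$-Lipschitz
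\cite[Theorem~2.1]{KZ12}.

\begin{definition}[{\cite[Section~4.2]{ABC18}}]
A function $u\in L^1$ belongs to $BV(X)$ if it is the $L^1$ limit of locally
Lipschitz functions $u_n\in L^1$ with
$\liminf_n\int_X|\nabla u_n|\,d\mu<\infty$. Its total variation $\|Du\|(X)$ is
the infimum of $\liminf_n\int_X|\nabla u_n|\,d\mu$ over all sequences
$u_n\in\Floc\cap L^1$ that converge to $u$ in $L^1$.
\end{definition}

\subsection{Identification of $\B^{1,1/2}(X)$ with $BV(X)$}

It remains to match these two classes of approximating functions with those of
Part~1. The arguments are routine, and we include them for completeness.

\begin{lemma}\label{L:classes}
Assume \eqref{wBE}. Then
\begin{enumerate}
\item inequality \eqref{E:upper} holds for every $u\in\Floc\cap L^1$;
\item every element of $\mathcal A$ has a Lipschitz version.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $x_0\in X$, and put
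\[
\eta_n=\bigl(n+1-d(x_0,\cdot)\bigr)_+\wedge1,\qquad
u_n=\eta_n\cdot\bigl((u\wedge n)\vee(-n)\bigr).
\]
The cut-off $\eta_n$ is $1$-Lipschitz, has compact support and equals $1$ on
$B(x_0,n)$. As $\F\cap L^\infty$ is an algebra, $u_n\in\F\cap L^1$. The Leibniz
rule gives $|\nabla u_n|\le|\nabla u|+|u|\one_{X\setminus B(x_0,n)}$. Since
$u_n\to u$ in $L^1$, we may apply \eqref{E:upper} to $u_n$ and pass to the limit
by \eqref{E:cont}.

(2) Let $f\in\mathcal A$. By \eqref{wBE}, the gradient of
$P_s\one_E=P_{s/2}(P_{s/2}\one_E)$ is bounded, and so $|\nabla f|$ is bounded.
The Poincar\'e inequality and doubling then give a constant $M$ such that
\[
|f_{B(y,r)}-f_{B(x,2r)}|\le Mr\qquad\text{whenever }d(x,y)\le r .
\]
Taking $y=x$ and summing over the radii $r/2,r/4,\dots$, we get
$|f(x)-f_{B(x,r)}|\le Mr$ at every Lebesgue point $x$ of $f$. If $x\ne y$ are
Lebesgue points and $r=d(x,y)$, it follows that
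\[
|f(x)-f(y)|\le|f(x)-f_{B(x,2r)}|+|f_{B(x,2r)}-f_{B(y,r)}|+|f_{B(y,r)}-f(y)|
\le4Mr .
\]
For a doubling measure almost every point is a Lebesgue point
\cite[Theorem~1.8]{Hei01}. Extend $f$ from this dense set by continuity.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $u\in L^1$. If $u_n\in\Floc\cap L^1$ and $u_n\to u$ in $L^1$, then
\eqref{E:cont} and Lemma~\ref{L:classes}(1) give
\[
H_t(u)=\lim_nH_t(u_n)\le4K\sqrt t\,\liminf_n\int_X|\nabla u_n|\,d\mu .
\]
This proves the left-hand inequality and the inclusion
$BV(X)\subset\B^{1,1/2}(X)$.

Conversely, suppose that $\ell=\liminf_{t\to0}t^{-1/2}H_t(u)$ is finite, as it
is when $u\in\B^{1,1/2}(X)$. The functions $v_n$ of Proposition~\ref{P:lower}
are Lipschitz by Lemma~\ref{L:classes}(2). Hence $u\in BV(X)$ and
$\|Du\|(X)\le\frac32\ell$.
\end{proof}

\begin{remark}
It is noted in \cite{ABC18} that the inclusion $\B^{1,1/2}(X)\subset BV(X)$
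does not require \eqref{wBE}. Our argument gives this whenever locally
Lipschitz functions are dense in $\F$, which is known under doubling and the
$2$-Poincar\'e inequality (see \cite[Section~4.1]{ABC18} and
\cite[Chapter~8]{HKST15}). Indeed, $J$ is continuous on $\F$, so in the proof
of Proposition~\ref{P:lower} each $P_{t/2}\one_{E_k}$ can be replaced by a
locally Lipschitz $g_k\in\F$ at an arbitrarily small cost.
\end{remark}

\section{Sets of finite perimeter in infinite dimensions}\label{S:infinite}

Let $X$ be a Wiener space, or one of the path spaces with Gibbs measure of
\cite[Chapter~7]{ABC18}. There $|\nabla f|=\|Df\|_{\mathcal H}$ for a closed
derivative $D$ with values in a Hilbert space $\mathcal H$, and the perimeter
of a set is defined by duality:
\[
P(E,X)=\sup\Bigl\{\int_ED^*\eta\,d\mu\;:\;
\eta\in\operatorname{dom}D^*,\ \|\eta\|_{\mathcal H}\le1\ \text{a.e.}\Bigr\}.
\]
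It is shown there that $P(E,X)<\infty$ implies $\one_E\in\B^{1,1/2}(X)$.
Lemma~\ref{L:sets} supplies the converse.

\begin{corollary}
For every measurable $E\subset X$,
\[
P(E,X)\le\frac32\liminf_{t\to0}\frac{H_t(\one_E)}{\sqrt t}.
\]
\end{corollary}

\begin{proof}
Since $\mu$ is finite and $\Phi$ is Lipschitz,
$\psi_t=\Phi(P_{t/2}\one_E)$ converges to $\one_E$ in $L^2$ as $t\to0$. For
$\eta$ as above,
\[
\int_ED^*\eta\,d\mu=\lim_{t\to0}\int_X\langle D\psi_t,\eta\rangle_{\mathcal H}\,d\mu
\le\liminf_{t\to0}\int_X|\nabla\psi_t|\,d\mu ,
\]
and Lemma~\ref{L:sets} bounds the last integral by
$\frac32t^{-1/2}H_t(\one_E)$.
\end{proof}

\begin{thebibliography}{KNOW14}

\bibitem[ABC+18]{ABC18}
P.~Alonso-Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam, and
A.~Teplyaev, \emph{BV functions and Besov spaces associated with Dirichlet
spaces}, arXiv:1806.03428 (2018).

\bibitem[ABC+20]{ABC20}
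P.~Alonso-Ruiz, F.~Baudoin, L.~Chen, L.~Rogers, N.~Shanmugalingam, and
A.~Teplyaev, \emph{Besov class via heat semigroup on Dirichlet spaces II: BV
functions and Gaussian heat kernel estimates}, Calc. Var. Partial Differential
Equations \textbf{59} (2020); arXiv:1811.11010.

\bibitem[BCLS95]{BCLS95}
D.~Bakry, T.~Coulhon, M.~Ledoux, and L.~Saloff-Coste, \emph{Sobolev
inequalities in disguise}, Indiana Univ. Math. J. \textbf{44} (1995),
1033--1074.

\bibitem[BH91]{BH91}
N.~Bouleau and F.~Hirsch, \emph{Dirichlet forms and analysis on Wiener space},
de Gruyter, Berlin, 1991.

\bibitem[BPP22]{BPP22}
C.~Brena, E.~Pasqualetto, and A.~Pinamonti, \emph{Sobolev and BV functions on
RCD spaces via the short-time behaviour of the heat kernel}, arXiv:2212.03910
(2022).

\bibitem[BY26]{BY26}
F.~Baudoin and G.~Yang, \emph{Li--Yau inequalities on Dirichlet spaces},
arXiv:2612.09973 (2026).

\bibitem[DS24]{DS24}
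N.~De Ponti and G.~Stefani, \emph{Properties of Lipschitz smoothing heat
semigroups}, arXiv:2403.00620 (2024).

\bibitem[EO15]{EO15}
S.~Esedo\u{g}lu and F.~Otto, \emph{Threshold dynamics for networks with
arbitrary surface tensions}, Comm. Pure Appl. Math. \textbf{68} (2015),
808--864.

\bibitem[FOT11]{FOT11}
M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet forms and symmetric
Markov processes}, extended ed., de Gruyter, Berlin, 2011.

\bibitem[Hei01]{Hei01}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York,
2001.

\bibitem[HKST15]{HKST15}
J.~Heinonen, P.~Koskela, N.~Shanmugalingam, and J.~T. Tyson, \emph{Sobolev
spaces on metric measure spaces}, Cambridge University Press, Cambridge, 2015.

\bibitem[KNOW14]{KNOW14}
P.~Kothari, A.~Nayyeri, R.~O'Donnell, and C.~Wu, \emph{Testing surface area},
Proceedings of the 25th ACM--SIAM Symposium on Discrete Algorithms, 2014.

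\bibitem[KZ12]{KZ12}
P.~Koskela and Y.~Zhou, \emph{Geometry and analysis of Dirichlet forms}, Adv.
Math. \textbf{231} (2012), 2755--2801.

\bibitem[Led94]{Led94}
M.~Ledoux, \emph{A simple analytic proof of an inequality by P.~Buser}, Proc.
Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem[MM77]{MM77}
L.~Modica and S.~Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll.
Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem[MMS16]{MMS16}
N.~Marola, M.~Miranda, Jr., and N.~Shanmugalingam, \emph{Characterizations of
sets of finite perimeter using heat kernels in metric spaces}, Potential Anal.
\textbf{45} (2016), 609--633.

\bibitem[Mod87]{Mod87}
L.~Modica, \emph{The gradient theory of phase transitions and the minimal
interface criterion}, Arch. Rational Mech. Anal. \textbf{98} (1987), 123--142.

\bibitem[Nee14]{Nee14}
J.~Neeman, \emph{Testing surface area with arbitrary accuracy}, Proceedings of
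the 46th ACM Symposium on Theory of Computing, 2014; arXiv:1309.1387.

\bibitem[SC92]{SC92}
L.~Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack
inequalities}, Internat. Math. Res. Notices (1992), no.~2, 27--38.

\bibitem[Stu96]{Stu96}
K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. III. The parabolic
Harnack inequality}, J. Math. Pures Appl. (9) \textbf{75} (1996), 273--297.

\end{thebibliography}

\end{document}
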